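\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openProblem}[theorem]{Open problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\aff}{\operatorname{Aff}}
\newcommand{\agl}{\operatorname{AGL}}
\newcommand{\gl}{\operatorname{GL}}

\begin{document}

\title{Abelian difference sets with the symmetric difference property, with applications to Sylvester matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
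\maketitle

\begin{abstract}
We construct all the abelian difference sets with the symmetric difference property from local Gorenstein algebras over $\F_2$. We deduce that a non-trivial finite abelian group $G$ contains such a set if and only if $|G|$ is a power of $4$ and $|G^{2^i}|\geq |G^{2^{i+1}}|^2$ for all $i\geq 0$. In particular, the exponent of $G$ can be arbitrarily large. The method works for every prime, and it determines the abelian groups over which the generalized Sylvester matrices are group-developed or cocyclic.
\end{abstract}

\section{Introduction}

A subset $D$ of size $k$ of a group $G$ of order $v$ is a $(v,k,\lambda)$ difference set if every non-identity element of $G$ is of the form $ab^{-1}$, $a,b\in D$, in exactly $\lambda$ ways. The translates of $D$ are then the blocks of a symmetric design, called the development of $D$. The basic problem of the theory is to decide which groups contain a difference set of a given kind. For the parameters
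\begin{equation}\label{param}
(v,k,\lambda)=(2^{2m},~2^{2m-1}\pm 2^{m-1},~2^{2m-2}\pm 2^{m-1}),\qquad m\geq 1,
\end{equation}
the abelian case was solved by Turyn \cite{Turyn} and Kraemer \cite{Kraemer}: the group must have exponent at most $2^{m+1}$, and this is enough.

Among the designs with these parameters there is a distinguished class, introduced by Kantor \cite{Kantor1}. A symmetric design has the symmetric difference property (SDP) if the symmetric difference of any three blocks is a block or the complement of a block. Dillon and Schatz \cite{DS} identified the SDP designs with the designs with parameters (\ref{param}) whose $2$-rank is as small as possible, and described them in terms of bent functions. The classical examples are the symplectic designs, which are developments of quadrics. There are many others \cite{Kantor2}, but it is much harder to find those that come from a difference set.

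The SDP designs on $64$ points were studied in \cite{PST}, where it was stated that only the symplectic one comes from an abelian difference set. Davis, Hoo, Kissane, Liu, Reedy, Sharma, Smith and Sun \cite{Davis} corrected this with a non-symplectic example in $C_8\times C_4\times C_2$, which they extended to an infinite family. Products of SDP difference sets are studied further in \cite{Clickard}, and recent work on the elementary abelian case can be found in \cite{HKWW}. To the best of our knowledge, all the abelian examples known so far have exponent at most $8$, and it has remained open which abelian groups contain an SDP difference set.

In this paper we solve this problem. We show that a non-trivial finite abelian group $G$ contains an SDP difference set if and only if $|G|$ is a power of $4$ and
$$
|G^{2^i}|\geq |G^{2^{i+1}}|^2\quad\text{ for all } i\geq 0,
$$
where $G^j$ is the subgroup of $j$-th powers (Theorem~\ref{mainSDP}). Thus there are examples of every exponent $2^e$; the first group of exponent $16$ is $C_{16}\times C_4\times C_2\times C_2$. We also describe the sets themselves. Each of them is a hyperplane section of a subgroup of index two of the unit group of a local Gorenstein $\F_2$-algebra, and equivalence of sets corresponds to isomorphism of algebras preserving that subgroup (Theorems~\ref{constSDP} and~\ref{isomSDP}). The necessity of the inequalities rests on a conjecture of Eggert \cite{Eggert}, recently proved by Asgharzadeh and Mahdavi \cite{AM}.

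Section~\ref{sectAlgebras} collects the facts about nilpotent and Gorenstein algebras that we use, including a short proof of Eggert's inequality. In Section~\ref{sectSylvester} we work with an arbitrary prime $p$. We construct all the ways of obtaining a Sylvester matrix from a function on an abelian group, and we determine the groups that occur. In Section~\ref{sectSDP} we specialize to $p=2$ and prove the results on difference sets. There we also show that none of the sets in groups of exponent greater than $8$ is symplectic.

Finally, Section~\ref{sectCocyclic} concerns cocyclic development. The determination of the indexing groups and extension groups of the Sylvester matrices was proposed in \cite{EFO}. It is studied in \cite{dLF,EF}, where it is related to regular subgroups of affine groups. We give the complete lists of the abelian ones.

\section{Nilpotent algebras: Initial concepts and results}\label{sectAlgebras}

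Throughout, $p$ is a prime, groups are finite, and an {\em algebra} is a finite-dimensional commutative associative $\F_p$-algebra. A {\em local algebra} is a unital algebra $R=\F_p\oplus\m$ in which $\m$ is a nilpotent ideal. If $N$ is a nilpotent algebra, then $1+N$ is an abelian $p$-group, called the {\em adjoint group} of $N$. These groups appear naturally as groups of affine maps.

\begin{proposition}[\cite{CDS}]\label{regular}
Every abelian regular subgroup of $\agl(n,p)$ is isomorphic to the adjoint group of a nilpotent algebra of dimension $n$.
\end{proposition}

To describe the adjoint groups we use the following invariants.

\begin{definition}
For an abelian $p$-group $G$ and $i\geq 0$, put
$$
r_i(G):=\log_p|G^{p^i}|,\qquad \delta_i(G):=r_i(G)-p\,r_{i+1}(G).
$$
We say that $G$ is {\em admissible} if $\delta_i(G)\geq 0$ for all $i$.
\end{definition}

The $\delta_i$ are additive on direct products. They determine the $r_i$, and hence the isomorphism class of $G$. For a nilpotent algebra $N$, the set $N^{(p^i)}:=\{a^{p^i}:a\in N\}$ is a subalgebra, and $(1+a)^{p^i}=1+a^{p^i}$. Therefore
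\begin{equation}\label{ri}
r_i(1+N)=\dim N^{(p^i)}.
\end{equation}

\begin{example}\label{exU}
For $i\geq 0$, let $U_i$ be the adjoint group of the maximal ideal of $\F_p[x]/(x^{p^i+1})$. By (\ref{ri}), $r_j(U_i)=p^{i-j}$ for $j\leq i$, and $r_j(U_i)=0$ for $j>i$. So $U_i$ has order $p^{p^i}$ and exponent $p^{i+1}$. Moreover, $\delta_i(U_i)=1$ and $\delta_j(U_i)=0$ for $j\neq i$. It follows that $G$ is admissible if and only if it is a direct product of groups $U_i$, and then
\begin{equation}\label{decomp}
G\cong\prod_{i\geq 0}U_i^{\times\delta_i(G)},\qquad \log_p|G|=\sum_{i\geq 0}p^i\delta_i(G),
\end{equation}
where $U^{\times a}$ is the direct product of $a$ copies of $U$. For $p=2$ we have
$$
U_0\cong C_2,\quad U_1\cong C_4,\quad U_2\cong C_8\times C_2,\quad U_3\cong C_{16}\times C_4\times C_2\times C_2.
$$
\end{example}

The next inequality was conjectured by Eggert \cite{Eggert} in order to classify adjoint groups; see \cite{Bergman} for its history. It is proved in the recent preprint \cite{AM} (see also \cite{EggLocal}). We include a proof so that our results do not depend on preprints.

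\begin{theorem}[{\cite[Theorem~1.1]{AM}}]\label{eggert}
Every nilpotent algebra $N$ satisfies $\dim N\geq p\dim N^{(p)}$.
\end{theorem}
\begin{proof}
Let $n=\dim N$, $S=N^{(p)}$ and $d=\dim S$; we may assume $d\geq 1$. Let $t_1,\dots,t_d$ be indeterminates, and put $\tau=(t_1\cdots t_d)^{p-1}$. We need an identity of Glynn \cite{Glynn}: for a $d\times d$ matrix $X=(x_{ai})$ over a commutative ring of characteristic $p$,
\begin{equation}\label{glynn}
\text{the coefficient of $\tau$ in }\prod_{a=1}^d\Big(\sum_{i=1}^d x_{ai}t_i\Big)^{p-1}\text{ is }(\det X)^{p-1}.
\end{equation}
Indeed, over an algebraically closed field of characteristic $p$, the group $\gl_d$ acts on the polynomial ring modulo $(t_1^p,\dots,t_d^p)$. The component of degree $d(p-1)$ is spanned by $\tau$, so $\gl_d$ acts on it by a power of the determinant. Comparing degrees, this power is $p-1$. Hence (\ref{glynn}) is an identity of polynomials in the $x_{ai}$.

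Choose $v_1,\dots,v_d\in N$ whose $p$-th powers form a basis of $S$. Let $\pi:N\to\F_p^d$ be a linear map sending $v_1^p,\dots,v_d^p$ to the standard basis. Take a further indeterminate $y$, and consider the fields
$$
K=\F_p(t_1^p,\dots,t_d^p,y)\subseteq L=\F_p(t_1,\dots,t_d,y).
$$
The monomials $t^\alpha$ with $0\leq\alpha_i<p$ form a basis of $L$ over $K$. Extend scalars to $L$, put $u=\sum_i t_iv_i$, and let $\Delta\in L$ be the determinant of the matrix with columns
$$
\pi\big((y-u)^{-1}v_j\big),\qquad j=1,\dots,d.
$$
Multiplication by $u$ is nilpotent, so $y-u$ has determinant $y^n$ on $N\otimes L$. If $V$ is the $n\times d$ matrix with columns $v_j$, then
$$
y^n\Delta=\pm\det\begin{pmatrix} y-u& V\\ \pi& 0\end{pmatrix}\in\F_p[t_1,\dots,t_d,y].
$$
Thus the coordinates of $y^n\Delta$ in the basis $(t^\alpha)$ are polynomials. It is enough to show that the $\tau$-coordinate of $\Delta$ is $y^{-pd}$.

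The element $w=u^p=\sum_i t_i^pv_i^p$ lies in $S\otimes K$. Hence
$$
\mu=(\mu_1,\dots,\mu_d):\ b\mapsto\pi\big((y^p-w)^{-1}b\big)
$$
is defined over $K$, and the $j$-th column of our matrix is $\mu((y-u)^{p-1}v_j)$. Expanding $u$, we write $\Delta$ as a $K$-linear combination of monomials $t^\gamma$ of degree at most $d(p-1)$. The only one of them with all $\gamma_i\equiv p-1 \pmod p$ is $\tau$. So the $\tau$-coordinate of $\Delta$ is the coefficient of $\tau$ in the expansion of $\det(\mu_a(u^{p-1}v_j))_{a,j}$.

In the ring $(\F_p\oplus N)^{\otimes d}$, let $x_{ai}$ be the element with $v_i$ in position $a$ and $1$ in the other positions. Put $M=\mu_1\otimes\cdots\otimes\mu_d$. Then
$$
\det\big(\mu_a(u^{p-1}v_j)\big)_{a,j}=M\Big(\prod_{a=1}^d\Big(\sum_{i=1}^d x_{ai}t_i\Big)^{p-1}\det X\Big).
$$
By (\ref{glynn}), the coefficient of $\tau$ is
$$
M\big((\det X)^p\big)=M\big(\det(x_{aj}^p)_{a,j}\big)=\det\big(\mu_a(v_j^p)\big)_{a,j}.
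$$
The last expression is the determinant of $(y^p-w)^{-1}$ on $S\otimes K$. Since $w$ is nilpotent, it equals $y^{-pd}$.
\end{proof}

Applying the theorem to each $N^{(p^i)}$ and using (\ref{ri}), we get the consequence that Eggert had in mind.

\begin{corollary}\label{adjAdm}
The adjoint group of a nilpotent algebra is admissible.
\end{corollary}

Our constructions use a particular class of local algebras.

\begin{definition}
The {\em socle} of a local algebra $R$ is $\soc(R):=\{a\in R: a\m=0\}$. We say that $R$ is {\em Gorenstein} if $\dim\soc(R)=1$.
\end{definition}

\begin{lemma}\label{gor}
Let $R$ be a local algebra with $\m\neq 0$, and let $\ell:R\to\F_p$ be linear.
\begin{enumerate}[(i)]
\item If the form $(a,b)\mapsto\ell(ab)$ is non-degenerate on $R$, then $R$ is Gorenstein.
\item Suppose that $\soc(R)=\F_ps$ and $\ell(s)=1$. Then this form is non-degenerate on $R$, and it induces a non-degenerate form on $\m/\F_ps$.
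\item In the situation of (ii), the linear maps $R\to\F_p$ with value $1$ at $s$ are the maps $a\mapsto\ell(ea)$, $e\in 1+\m$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}[(i)]
\item We have $\ell(a\m)=0$ if and only if $\ell(a\m R)=0$, that is, $a\m=0$. So $\soc(R)=\m^\perp$, which has dimension one.
\item Every non-zero ideal contains a non-zero element annihilated by $\m$, so it contains $s$. Hence $\ell(aR)=0$ implies $a=0$, and $\ell(a\m)=0$ implies $a\m=0$.
\item By (ii), every linear map has the form $a\mapsto\ell(ea)$ for some $e\in R$. Its value at $s$ is the residue of $e$ modulo $\m$.\qedhere
\end{enumerate}
\end{proof}

\section{Sylvester matrices over abelian groups}\label{sectSylvester}

\subsection{Connections with Gorenstein algebras}

Let $\omega$ be a primitive complex $p$-th root of unity. The (generalized) {\em Sylvester matrix} of order $p^n$ is $S_n=(\omega^{x\cdot y})_{x,y\in\F_p^n}$. Two matrices of $p$-th roots of unity are {\em equivalent} if one is obtained from the other by permuting rows and columns and multiplying them by $p$-th roots of unity.

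\begin{definition}
Let $E$ be an abelian group of order $p^{n+1}$, $n\geq 1$, let $z\in E$ have order $p$, and let $f:E\to\F_p$ satisfy $f(zg)=f(g)+1$ for all $g\in E$. We call $(E,z,f)$ a {\em Sylvester triple} if the matrix $(\omega^{f(gh)})_{g,h\in T}$ is equivalent to $S_n$, where $T$ is a transversal of $\langle z\rangle$ in $E$. The triple is {\em split} if $\langle z\rangle$ is a direct factor of $E$.

An {\em isomorphism} from $(E,z,f)$ to $(E',z',f')$ is a group isomorphism $\varphi:E\to E'$ with $\varphi(z)=z'$ and $f'\circ\varphi=f$.
\end{definition}

The choice of $T$ does not matter. Explicitly, the condition says that there are maps $\alpha,\beta:E\to\F_p^n$ inducing bijections $E/\langle z\rangle\to\F_p^n$, and maps $a,b:E\to\F_p$, such that
\begin{equation}\label{sylv}
f(gh)=\alpha(g)\cdot\beta(h)+a(g)+b(h)\qquad\text{for all } g,h\in E.
\end{equation}

The next theorem produces all the Sylvester triples. In the split case, the orthogonality of the resulting matrices is a form of the classical evaluation of the absolute value of Gauss sums over finite rings \cite{Lamprecht}. The converse is an instance of Macaulay's construction of a Gorenstein algebra from a single function.

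\begin{theorem}\label{constTriple}
Let $R$ be a local Gorenstein algebra of dimension $n+2$, $n\geq 1$, with socle $\F_ps$. Let $\ell:R\to\F_p$ be linear, with $\ell(s)=1$. Then $(1+\m,~1+s,~\ell|_{1+\m})$ is a Sylvester triple.

Moreover, every Sylvester triple is isomorphic to one of these.
\end{theorem}
\begin{proof}
We have $s\in\m$ and $(1+s)(1+x)=1+x+s$ for $x\in\m$. So $1+s$ has order $p$, and multiplication by it adds $1$ to the value of $\ell$. If $W$ is a complement of $\F_ps$ in $\m$, then $1+W$ is a transversal of $\langle 1+s\rangle$, and
\begin{equation}\label{expand}
\ell\big((1+x)(1+y)\big)=\ell(xy)+\ell(x)+\ell(1+y).
\end{equation}
By Lemma~\ref{gor}(ii), the form $\ell(xy)$ is non-degenerate on $W$. This proves the first part.

Now let $(E,z,f)$ be a Sylvester triple. The group algebra $\F_p[E]$ is local, and it acts on the functions $E\to\F_p$ by $(g\phi)(h)=\phi(gh)$. Define
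$$
R:=\F_p[E]/\ann(f),\qquad \ell(r):=(rf)(1).
$$
Then $R$ is a local algebra, isomorphic as a vector space to the span of the translates of $f$. The function $(z-1)f$ is the constant $1$. So the image $s$ of $z-1$ is a non-zero element of $\m$ with $s\m=0$ and $\ell(s)=1$. If $\ell(rh)=0$ for all $h\in E$, then $rf=0$. By Lemma~\ref{gor}(i), $R$ is Gorenstein, and so its socle is $\F_ps$.

By (\ref{sylv}), every translate of $f$ is a linear combination of the $n$ coordinates of $\beta$, the constant $1$ and the function $b$. Hence $\dim R\leq n+2$, and $|1+\m|\leq p^{n+1}=|E|$.

We claim that the natural morphism $E\to 1+\m$ is injective. If $gf=f$, then (\ref{sylv}) shows that $(\alpha(g)-\alpha(1))\cdot\beta(h)$ does not depend on $h$. Since $\beta$ is onto, $\alpha(g)=\alpha(1)$, so $g=z^j$ for some $j$. Then $gf=f+j$, and therefore $g=1$. Thus $E\to 1+\m$ is an isomorphism. It sends $z$ to $1+s$, and $\ell(g)=f(g)$ for all $g\in E$.
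\end{proof}

The algebra is determined by the triple, as we see next.

\begin{theorem}\label{isomTriple}
Let $(R,s,\ell)$ and $(R',s',\ell')$ be as in Theorem~\ref{constTriple}. The isomorphisms between the corresponding triples are exactly the restrictions of the algebra isomorphisms $\psi:R\to R'$ with $\psi(s)=s'$ and $\ell'\circ\psi=\ell$.
\end{theorem}
\begin{proof}
Such a $\psi$ clearly restricts to an isomorphism of triples. For the converse, note that $1+\m$ spans $R$, so the natural map $\F_p[1+\m]\to R$ is onto. By Lemma~\ref{gor}(ii), its kernel consists of the elements $\sum c_gg$ such that $\sum c_g\ell(gh)=0$ for all $h\in 1+\m$. This condition involves only the triple. Hence an isomorphism of triples, extended to the group algebras, induces an isomorphism $\psi:R\to R'$. The equalities $\psi(s)=s'$ and $\ell'\circ\psi=\ell$ follow by linearity.
\end{proof}

\subsection{The groups that carry a Sylvester triple}

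To find the pairs $(E,z)$ that occur, we combine a few small triples by means of the Kronecker product.

\begin{lemma}\label{product}
Let $(E_1,z_1,f_1)$ and $(E_2,z_2,f_2)$ be Sylvester triples. Put
$$
E=(E_1\times E_2)/\langle(z_1,z_2^{-1})\rangle,\qquad f(g_1,g_2)=f_1(g_1)+f_2(g_2),
$$
and identify $E_1$ with its image in $E$. Then $(E,z_1,f)$ is a Sylvester triple. Moreover,
\begin{enumerate}[(i)]
\item if $E_2=G_2\times\langle z_2\rangle$, then $E=E_1\times G_2$;
\item if $p=2$, $E_2\cong C_4$ and $z_1$ is a square in $E_1$, then $E=E_1\times C$ with $C\cong C_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $f$ is well defined. With respect to the product of two transversals, its matrix is the Kronecker product of the matrices of $f_1$ and $f_2$. The Kronecker product of two Sylvester matrices is a Sylvester matrix, so we get a Sylvester triple. Part (i) is immediate. For (ii), write $z_1=g^2$ and $E_2=\langle h\rangle$. The class of $(g,h)$ has order $2$, and it does not lie in the subgroup $E_1$, which has index $2$.
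\end{proof}

\begin{example}\label{basic}
Theorem~\ref{constTriple} gives the following triples.
\begin{enumerate}[(a)]
\item For $h\geq 1$, take $R=\F_p[x]/(x^{p^h+1})$. We obtain a triple on $U_h$, with distinguished element $z_h=1+x^{p^h}$.
\item For $(p,i)\neq(2,0)$, take $R=\F_p[x]/(x^{p^i+2})$ and $s=x^{p^i+1}$. Since $p$ does not divide $p^i+1$, the element $1+s$ is not a $p$-th power. So it generates a direct factor, and the quotient is $U_i$. We obtain a split triple on $U_i\times\langle z\rangle$.
\item For $p=2$, take $R=\F_2[x,y]/(x^2,y^2)$ and $s=xy$. We obtain a split triple on $C_2\times C_2\times\langle z\rangle$.
\end{enumerate}
\end{example}

\begin{theorem}\label{groupsTriple}
Let $E$ be an abelian group of order $p^{n+1}$, $n\geq 1$, and let $z\in E$ have order $p$. There exists a Sylvester triple $(E,z,f)$ if and only if the following two conditions hold:
\begin{enumerate}[(i)]
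\item $E$ and $E/\langle z\rangle$ are admissible;
\item if $p=2$ and $z$ is not a square in $E$, then $n$ is even.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $f$ exists. By Theorem~\ref{constTriple}, we may assume that $E=1+\m$ and $z=1+s$. Then $E/\langle z\rangle$ is the adjoint group of $\m/\F_ps$, and (i) follows from Corollary~\ref{adjAdm}. If $p=2$ and $z$ is not a square, then $s\notin\m^{(2)}$. So there is a linear map $\ell'$ with $\ell'(s)=1$ that vanishes on $\m^{(2)}$. By Lemma~\ref{gor}(ii), $\ell'(xy)$ is a non-degenerate alternating form on $\m/\F_2s$, and hence $n$ is even.

Conversely, assume (i) and (ii), and put $G=E/\langle z\rangle$. Let $h$ be the height of $z$, that is, $z\in E^{p^h}\setminus E^{p^{h+1}}$. If $z=g^{p^h}$, then $\langle g\rangle$ is a pure subgroup of order $p^{h+1}$, and so a direct factor of $E$. Therefore the pair $(E,z)$ is determined up to isomorphism by $E$ and $h$.

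We have $r_h(G)=r_h(E)-1$ and $r_{h+1}(G)=r_{h+1}(E)$. Thus $\delta_h(E)=\delta_h(G)+1\geq 1$, and by (\ref{decomp}) we can write $E\cong U_h\times G'$ with $G'$ admissible. The element $z_h=1+x^{p^h}$ has height $h$ in $U_h$. So we may assume that
$$
E=U_h\times G',\qquad z=(z_h,1).
$$

Suppose first that $p$ is odd, or that $\delta_0(G')$ is even. Then $G'$ is a direct product of groups appearing as complements of $\langle z\rangle$ in Example~\ref{basic}(b) and (c). If $h\geq 1$, we start with the triple on $U_h$ of Example~\ref{basic}(a), and add these factors one at a time by Lemma~\ref{product}(i). If $h=0$, then $U_0=\langle z\rangle$ and $G'\cong G\neq 1$. In that case we start with one of the split triples and add the remaining factors in the same way.

Suppose now that $p=2$ and that $\delta_0(G')$ is odd. If $h=0$, then $G'\cong G$ and $n$ is odd by (\ref{decomp}), against (ii). So $h\geq 1$. Write $G'=G''\times C_2$, where $G''$ is admissible and $\delta_0(G'')$ is even. The previous case gives a triple on $U_h\times G''$ whose distinguished element is a square. Its product with the triple on $U_1\cong C_4$ is the required one, by Lemma~\ref{product}(ii).
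\end{proof}

\section{Difference sets with the symmetric difference property}\label{sectSDP}

\subsection{Connections with Sylvester triples}

In this section $p=2$, and we identify a subset with its characteristic function, with values in $\F_2$. Kantor \cite{Kantor1} proved that, apart from degenerate cases, a design with the symmetric difference property has the parameters (\ref{param}). We make them part of the definition.

\begin{definition}
An {\em SDP design} is a symmetric design with parameters (\ref{param}) in which the symmetric difference of any three blocks is a block or the complement of a block. An {\em SDP difference set} is a difference set whose development is an SDP design.
\end{definition}

The following is a version of the well-known relation between SDP designs and first order Reed--Muller codes \cite{DS}.

\begin{lemma}\label{SDPtriple}
Let $G$ be a non-trivial abelian $2$-group and $D\subseteq G$. Define $f$ on $E=G\times\langle z\rangle$, where $z$ has order $2$, by $f(gz^j)=D(g)+j$. Then $D$ is an SDP difference set if and only if $(E,z,f)$ is a Sylvester triple.
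\end{lemma}
\begin{proof}
Put $v=|G|$, $k=|D|$ and $A=(D(gh))_{g,h\in G}$. The rows of $A$ are the translates of $D$. Let $H$ be the corresponding matrix of signs.

Suppose that $D$ is an SDP difference set. By (\ref{param}), $H$ is a Hadamard matrix. The rows of $A$ and their complements are $2v$ distinct vectors, and this set is closed under sums of three elements. So it is a coset of a subspace. Add the first row of $A$ to every row, and then complement the rows whose first entry is $1$. These operations are equivalences of $H$. The new rows form a subspace $L$ of size $v$, and the columns are linear forms on $L$. They are pairwise distinct, because the matrix of signs is still Hadamard. Hence they are all the linear forms on $L$, and $H$ is equivalent to a Sylvester matrix.

Conversely, suppose that $H$ is equivalent to a Sylvester matrix. Then $HH^{T}=vI$, which gives $|D\cap gD|=k-v/4$ for all $g\neq 1$. Since every row and column of $H$ has sum $v-2k$, it also gives $(v-2k)^2=v$. So $D$ is a difference set with parameters (\ref{param}). By (\ref{sylv}), the blocks and their complements form a coset of a subspace, and this implies the symmetric difference property.
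\end{proof}

\subsection{Construction of all the abelian SDP difference sets}

Observe that a local $\F_2$-algebra has unit group $R^\times=1+\m$. If it is Gorenstein with socle $\F_2s$, then $\langle 1+s\rangle$ has a complement in $R^\times$ if and only if $s$ is not a square in $R$.

\begin{theorem}\label{constSDP}
Let $R$ be a local Gorenstein $\F_2$-algebra of dimension at least $3$, with socle $\F_2s$. Let $G$ be a complement of $\langle 1+s\rangle$ in $R^\times$, and let $\ell:R\to\F_2$ be linear, with $\ell(s)=1$. Then
$$
D(R,G,\ell):=\{g\in G:\ell(g)=1\}
$$
is an SDP difference set in $G$.

Moreover, every SDP difference set in an abelian group is of this form, up to a group isomorphism.
\end{theorem}
\begin{proof}
By Lemma~\ref{SDPtriple}, the SDP difference sets in $G$ are the restrictions to $G$ of the functions of the Sylvester triples on $G\times\langle z\rangle$. These are described by Theorem~\ref{constTriple}.
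\end{proof}

We say that $D\subseteq G$ and $D'\subseteq G'$ are {\em equivalent} if some isomorphism $G\to G'$ sends $D$ to a translate of $D'$ or of its complement.

\begin{theorem}\label{isomSDP}
The sets $D(R,G,\ell)$ and $D(R',G',\ell')$ are equivalent if and only if there is an algebra isomorphism $\psi:R\to R'$ with $\psi(G)=G'$.
\end{theorem}
\begin{proof}
By Lemma~\ref{gor}(iii), the linear maps on $R'$ with value $1$ at $s'$ are the maps $a\mapsto\ell'(g(1+s')^ja)$, with $g\in G'$ and $j\in\{0,1\}$. The corresponding difference sets are the translates of $D(R',G',\ell')$ and of its complement.

If $\psi$ exists, then $\psi(s)=s'$, so $\ell\circ\psi^{-1}$ is one of these maps. Hence $\psi|_G$ is an equivalence. Conversely, an equivalence sends $D(R,G,\ell)$ to $D(R',G',\ell'')$ for one of these maps $\ell''$. Extending it by $1+s\mapsto 1+s'$, we get an isomorphism of triples. By Theorem~\ref{isomTriple}, it is the restriction of an algebra isomorphism.
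\end{proof}

In short, the equivalence classes of abelian SDP difference sets correspond bijectively to the isomorphism classes of pairs $(R,G)$. We can now answer the existence question.

\begin{theorem}\label{mainSDP}
Let $G$ be a non-trivial finite abelian group. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $G$ contains an SDP difference set.
\item $|G|$ is a power of $4$, and $|G^{2^i}|\geq|G^{2^{i+1}}|^2$ for all $i\geq 0$.
\item $G$ is a direct product of groups isomorphic to $C_2\times C_2$ or to some $U_i$ with $i\geq 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each condition implies that $G$ is a $2$-group. The inequalities in (ii) say that $G$ is admissible, so (ii) and (iii) are equivalent by (\ref{decomp}). By Lemma~\ref{SDPtriple}, (i) holds if and only if there is a Sylvester triple on $E=G\times\langle z\rangle$ with distinguished element $z$. Here $z$ is not a square, and $E$ is admissible whenever $G$ is. Hence (i) and (ii) are equivalent by Theorem~\ref{groupsTriple}.
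\end{proof}

\begin{corollary}
The number of abelian groups of order $2^{2m}$ that contain an SDP difference set equals the number of partitions of $2m$ into powers of $2$. The largest exponent of these groups is the largest power of $2$ not exceeding $4m$.
\end{corollary}
\begin{proof}
By (\ref{decomp}), the groups correspond to the solutions of $\sum_i 2^i\delta_i=2m$ in non-negative integers. The factor $U_i$, of exponent $2^{i+1}$, occurs in some solution if and only if $2^i\leq 2m$.
\end{proof}

\begin{example}
Take $R=\F_2[x]/(x^{2m+2})$, and let $\ell$ be the coefficient of $s=x^{2m+1}$. The group $R^\times$ is the direct product of the cyclic groups $\langle 1+x^j\rangle$, with $j$ odd and $j\leq 2m+1$. Let $G$ be the product of those with $j<2m+1$.
\begin{enumerate}[(a)]
\item For $m=2$ we get $G=\langle a\rangle\times\langle b\rangle\cong C_8\times C_2$, where $a=1+x$ and $b=1+x^3$. The difference set is $\{a^5,a^7,a^2b,a^3b,a^5b,a^6b\}$.
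\item For $m=4$ we get $G\cong C_{16}\times C_4\times C_2\times C_2$. Write its elements as
$$
(1+x)^{i_0+2i_1+4i_2+8i_3}(1+x^3)^{j_0+2j_1}(1+x^5)^{k}(1+x^7)^{l},
$$
with all the digits in $\{0,1\}$. The elements satisfying
$$
i_0i_3+i_1i_2j_0+i_0i_1j_1+j_0j_1+k(i_2+i_0j_0)+l\,i_1\equiv 1\pmod 2
$$
form a $(256,120,56)$ SDP difference set. No smaller abelian group of exponent greater than $8$ contains an SDP difference set.
\end{enumerate}
\end{example}

\subsection{Symplectic difference sets}

An SDP design is {\em symplectic} if it is isomorphic to the development in $\F_2^{2m}$ of the set $\{q=0\}$ or $\{q=1\}$, where $q$ is a quadratic form with non-degenerate polar form. We use the same word for the difference sets with such a development. We write $\aff(V)$ for the space of affine functions on an $\F_2$-vector space $V$. The following criterion is standard.

\begin{lemma}\label{degree}
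Suppose that the point set of an SDP design is a vector space $V$, and that the blocks and their complements are the functions in a coset $\phi+\aff(V)$. Then the design is symplectic if and only if $\phi$ has degree at most $2$. In that case the polar form of $\phi$ is non-degenerate.
\end{lemma}
\begin{proof}
The development of a quadric is of this kind, with $\phi=q$. The affine functions are the sums of two elements of the coset. So an isomorphism between two such designs preserves affine functions, and hence it is an affine map. This proves the necessity.

Suppose that $\phi$ has degree at most $2$. If its polar form had a non-zero vector $a$ in its radical, some function in the coset would change its value under translation by $a$ at every point. It would then have weight $|V|/2$, which is impossible by (\ref{param}). So the polar form is non-degenerate. The translates of a block are then distinct functions of the coset, all of the same weight, and therefore they are all the blocks.
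\end{proof}

The lemma applies to $D=D(R,G,\ell)$. Identify $G$ with the algebra $N=\m/\F_2s$ by sending $g$ to the class of $g-1$, and let $\phi$ be the characteristic function of $D$ on $N$. By (\ref{expand}) and Lemma~\ref{gor}(ii), the blocks and their complements form the coset $\phi+\aff(N)$.

The existence part of the next result comes from the known product construction (see \cite{Davis,Clickard}). The other part shows that our examples of large exponent are not symplectic.

\begin{proposition}\label{symplectic}
An abelian group $G$ contains a symplectic difference set if and only if it satisfies the conditions of Theorem~\ref{mainSDP} and has exponent at most $8$.
\end{proposition}
\begin{proof}
If $G$ satisfies these conditions, it is a product of copies of $C_2\times C_2$, $C_4$ and $C_8\times C_2$. For each factor, $\phi$ is a bent function of at most four variables, so it has degree at most $2$ by \cite{Rothaus}. The product of Lemma~\ref{product} replaces these functions by their sum in separate variables, which again has degree at most $2$. Now apply Lemma~\ref{degree}.

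Conversely, suppose that $D(R,G,\ell)$ is symplectic, and let $B$ be the polar form of $\phi$. For $a\in N$, let $L_a$ be multiplication by $a$ on $N$. The group $G$ acts on $N$ by the affine maps $y\mapsto a+(1+L_a)y$, and it preserves $\phi+\aff(N)$. So every $1+L_a$ preserves $B$.

Denote the adjoint with respect to $B$ by $*$. For every $t$ in the commutative algebra $\{L_a:a\in N\}$, we have $(1+t^*)(1+t)=1$. That is,
$$
t^*=t(1+t)^{-1},\qquad t+t^*=tt^*.
$$
Adding the second equality for $t$, for $t^2$ and for $t+t^2$, we obtain $t(t^*)^2+t^2t^*=0$. Hence
$$
0=tt^*(t+t^*)=(tt^*)^2=t^4(1+t)^{-2}.
$$
So $a^5=0$ for all $a\in N$, and the group $G\cong 1+N$ has exponent at most $8$.
\end{proof}

\begin{remark}
At the other extreme, every SDP difference set in an elementary abelian group is symplectic. Indeed, in this case $x^2=0$ for all $x\in\m$. Let $c(x)\in\F_2$ be $0$ if $1+x\in G$, and $1$ otherwise. Then $1+x\mapsto c(x)$ is a morphism of groups, and $\phi$ is induced by $\ell(1+x)+c(x)$. The identities
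$$
1+x+y=(1+x)(1+y)(1+xy),\qquad 1+x(y+y')=(1+xy)(1+xy')
$$
show that $c(x+y)+c(x)+c(y)=c(xy)$ is bilinear. So $\phi$ has degree at most $2$.
\end{remark}

Theorem~\ref{isomSDP} classifies the difference sets, but inequivalent sets may have isomorphic developments. We do not know the answer to the following question.

\begin{openProblem}
How many SDP designs on $2^{2m}$ points admit an abelian regular group of automorphisms?
\end{openProblem}

\section{An application to cocyclic development}\label{sectCocyclic}

We return to an arbitrary prime $p$, and recall some notions from \cite{dLF}. A matrix is {\em group-developed} over $G$ if it is equivalent to $(\omega^{\phi(gh)})_{g,h\in G}$ for some $\phi:G\to\F_p$. It is {\em cocyclic} with {\em indexing group} $G$ if it is equivalent to $(\omega^{\psi(g,h)})_{g,h\in G}$, where $\psi:G\times G\to\F_p$ satisfies
\begin{equation}\label{cocycle}
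\psi(g,h)+\psi(gh,k)=\psi(h,k)+\psi(g,hk),\qquad \psi(1,g)=\psi(g,1)=0.
\end{equation}
The corresponding {\em extension group} is $E_\psi=\F_p\times G$, with product
$$
(i,g)(j,h)=(i+j+\psi(g,h),~gh).
$$
Its {\em distinguished subgroup} is $\F_p\times\{1\}$. Note that $E_\psi$ need not be abelian when $G$ is.

\begin{theorem}\label{cocyclic}
Let $n\geq 1$. Let $G$ be an abelian group of order $p^n$, and let $E$ be an abelian group of order $p^{n+1}$ with an element $z$ of order $p$.
\begin{enumerate}[(i)]
\item $E$ is an extension group of $S_n$, with distinguished subgroup $\langle z\rangle$, if and only if $(E,z)$ satisfies the two conditions of Theorem~\ref{groupsTriple}.
\item $S_n$ is group-developed over $G$ if and only if $G$ is admissible and, in case $p=2$, $n$ is even.
\item $G$ is an indexing group of $S_n$ if and only if $G$ is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
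\begin{enumerate}[(i)]
\item If $E_\psi$ is an abelian extension group of $S_n$, then $f(i,g)=i$ defines a Sylvester triple on it. Conversely, let $(E,z,f)$ be a Sylvester triple. Subtracting a constant, we may assume $f(1)=0$. For $g\in E/\langle z\rangle$, let $t_g$ be the unique representative with $f(t_g)=0$. Then $t_gt_h=z^{f(t_gt_h)}t_{gh}$. So $\psi(g,h)=f(t_gt_h)$ is a cocycle with extension group $E$, and its matrix is equivalent to $S_n$. Now apply Theorem~\ref{groupsTriple}, whose conditions depend only on $E$ and $\langle z\rangle$.

\item The matrix $S_n$ is group-developed over $G$ if and only if there is a Sylvester triple on $G\times C_p$ whose distinguished element generates the second factor. Apply Theorem~\ref{groupsTriple} again.

\item Suppose that $G$ is admissible. If $p$ is odd or $n$ is even, apply (i) to $G\times C_p$. Otherwise, by (\ref{decomp}), $G=G_1\times C_2$ with $G_1$ admissible. Then apply (i) to $G_1\times C_4$, with $z$ the involution of $C_4$.

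Conversely, suppose that the matrix of $\psi$ is equivalent to $S_n$. Then
$$
\psi(g,h)=\alpha(g)\cdot\beta(h)+a(g)+b(h)
$$
for some bijections $\alpha,\beta:G\to\F_p^n$ and some maps $a,b:G\to\F_p$. Identify $G$ with $\F_p^n$ through $\beta$. Since $\psi(1,\cdot)=0$, the functions $\psi(g,\cdot)$ and the constants span exactly the space of affine functions. By (\ref{cocycle}), the function $k\mapsto\psi(g,hk)$ belongs to this space for all $g,h\in G$. So every map $k\mapsto hk$ is affine, and $G$ is a regular subgroup of $\agl(n,p)$. By Proposition~\ref{regular} and Corollary~\ref{adjAdm}, $G$ is admissible.\qedhere
\end{enumerate}
\end{proof}

Commutativity is used in an essential way in Theorems~\ref{eggert} and~\ref{constTriple}, so our methods leave the following problem untouched.

\begin{openProblem}
Determine the non-abelian groups over which $S_n$ is group-developed, and in particular those that contain an SDP difference set.
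\end{openProblem}

\begin{thebibliography}{99}

\bibitem{AM} M. Asgharzadeh and E. Mahdavi, \emph{Eggert's formula}, preprint, arXiv:2612.28571.

\bibitem{Bergman} G. M. Bergman, \emph{Thoughts on Eggert's conjecture}, arXiv:1206.0326.

\bibitem{CDS} A. Caranti, F. Dalla Volta and M. Sala, \emph{Abelian regular subgroups of the affine group and radical rings}, Publ. Math. Debrecen \textbf{69} (2006), 297--308.

\bibitem{Clickard} A. Clickard, \emph{On the symmetric difference property in difference sets under product construction}, arXiv:2111.00575.

\bibitem{Davis} J. A. Davis, J. J. Hoo, C. Kissane, Z. Liu, C. Reedy, K. Sharma, K. Smith and Y. Sun, \emph{Abelian difference sets with the symmetric difference property}, Des. Codes Cryptogr. \textbf{89} (2021), 517--523.

\bibitem{dLF} W. de Launey and D. Flannery, \emph{Algebraic design theory}, Mathematical Surveys and Monographs 175, American Mathematical Society, 2011.

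\bibitem{DS} J. F. Dillon and J. R. Schatz, \emph{Block designs with the symmetric difference property}, Proceedings of the NSA Mathematical Sciences Meetings, 1987, 159--164.

\bibitem{EF} R. Egan and D. Flannery, \emph{Automorphisms of generalized Sylvester Hadamard matrices}, Discrete Math. \textbf{340} (2017), 516--523.

\bibitem{EFO} R. Egan, D. Flannery and P. \'O Cath\'ain, \emph{Classifying cocyclic Butson Hadamard matrices}, arXiv:1502.02717.

\bibitem{Eggert} N. H. Eggert, \emph{Quasi regular groups of finite commutative nilpotent algebras}, Pacific J. Math. \textbf{36} (1971), 631--634.

\bibitem{EggLocal} \emph{Eggert's conjecture in local algebra}, preprint, arXiv:2612.21812.

\bibitem{Glynn} D. G. Glynn, \emph{The modular counterparts of Cayley's hyperdeterminants}, Bull. Austral. Math. Soc. \textbf{57} (1998), 479--492.

\bibitem{HKWW} J. Y. Hyun, J. Kwon, J. Wang and Y. Wu, \emph{Designs, linear codes, plateaued functions, and their interconnections}, arXiv:2605.24355.

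\bibitem{Kantor1} W. M. Kantor, \emph{Symplectic groups, symmetric designs, and line ovals}, J. Algebra \textbf{33} (1975), 43--58.

\bibitem{Kantor2} W. M. Kantor, \emph{Exponential numbers of two-weight codes, difference sets and symmetric designs}, Discrete Math. \textbf{46} (1983), 95--98.

\bibitem{Kraemer} R. G. Kraemer, \emph{Proof of a conjecture on Hadamard $2$-groups}, J. Combin. Theory Ser. A \textbf{63} (1993), 1--10.

\bibitem{Lamprecht} E. Lamprecht, \emph{Allgemeine Theorie der Gau{\ss}schen Summen in endlichen kommutativen Ringen}, Math. Nachr. \textbf{9} (1953), 149--196.

\bibitem{PST} C. Parker, E. Spence and V. D. Tonchev, \emph{Designs with the symmetric difference property on $64$ points and their groups}, J. Combin. Theory Ser. A \textbf{67} (1994), 23--43.

\bibitem{Rothaus} O. S. Rothaus, \emph{On ``bent'' functions}, J. Combin. Theory Ser. A \textbf{20} (1976), 300--305.

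\bibitem{Turyn} R. J. Turyn, \emph{Character sums and difference sets}, Pacific J. Math. \textbf{15} (1965), 319--346.

\end{thebibliography}

\end{document}
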